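\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm, amssymb, hyperref}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}

\title[Salem numbers and a pencil of trace forms]{Salem numbers, a pencil of trace forms, and incommensurable arithmetic hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chu and Murillo that a Salem number $\lambda$ is realized by infinitely many commensurability classes of arithmetic lattices in $\Isom(\H^n)$ defined over $k$, for every field $k\subseteq\Q(\lambda+\lambda^{-1})$ and every $n\geq2$ with $\deg_k(\lambda)\leq n+1$. The lattices come from one explicit pencil of quadratic forms, all preserved by the same matrix. A single Hilbert symbol computation over $\Q_p$ separates them. No local--global principle or class field theory is used.
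\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A real algebraic integer $\lambda>1$ is a \emph{Salem number} if $\lambda^{-1}$ is one of its conjugates and every conjugate other than $\lambda^{\pm1}$ lies on the unit circle. Degree two is allowed. A lattice in $\Isom(\H^n)$ \emph{realizes} $\lambda$ if it has a loxodromic element of translation length $\log\lambda$. For a number field $k\subset\R$, write $\deg_k(\lambda)=[k(\lambda):k]$.

Emery, Ratcliffe, and Tschantz showed that Salem numbers govern the lengths of closed geodesics in arithmetic hyperbolic orbifolds of simplest type. One half of their result is the following existence statement.

\begin{theorem}\cite[Theorem 1.1]{ERT}
If $\lambda$ is a Salem number, $k\subseteq\Q(\lambda+\lambda^{-1})$ is a field, and $n\geq2$ satisfies $\deg_k(\lambda)\leq n+1$, then some arithmetic lattice of simplest type in $\Isom(\H^n)$ defined over $k$ realizes $\lambda$.
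\end{theorem}

Chu and Murillo \cite[Theorem 1]{CM} strengthened this from one commensurability class to infinitely many; for the earlier case $n=2$ they refer to \cite[Corollary 12.2.10]{MR}. Our purpose is to give a simpler proof of their theorem.

\begin{main}[Chu--Murillo]\label{main theorem}
Suppose that $\lambda$ is a Salem number, that $k\subseteq\Q(\lambda+\lambda^{-1})$ is a field, and that $n\geq2$ satisfies $\deg_k(\lambda)\leq n+1$. Then the arithmetic lattices of simplest type in $\Isom(\H^n)$ that are defined over $k$ and realize $\lambda$ fall into infinitely many commensurability classes.
\end{main}

The lattices can be taken torsion-free, so the statement also holds for manifolds (Corollary~\ref{cor:manifolds}).

The proof in \cite{CM} first builds a quadratic form with prescribed local invariants, using the Chebotarev density theorem and the classification of quaternion algebras. It then obtains an isometry from Bayer-Fluckiger's Hasse principle \cite{BF}, makes that isometry integral, and separates the classes by Maclachlan's parametrization \cite{Mac}. There are five cases, depending on $n$ and $n+1-\deg_k(\lambda)$. That method also determines \emph{which} classes realize $\lambda$ \cite[Theorem 2]{CM}, a question not treated here.

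We start instead from the isometry. Put $\tau=\lambda+\lambda^{-1}$ and $E=\Q(\tau)$. The map $(x,y)\mapsto(\tau x-y,x)$ of $E^2$ is integral, has eigenvalues $\lambda^{\pm1}$, and preserves every form in the pencil
\[ \Tr_{E/k}\bigl((N-\tau)(x^2-\tau xy+y^2)\bigr),\qquad N\in\Z . \]
After adding a fixed definite form, we obtain an admissible form of rank $n+1$ for each $N>\tau$. Any given form has trivial Hasse invariant at almost all primes. For suitable large $p$, however, choosing $N$ so that $N-\tau$ is a uniformizer of $\Q_p$ makes the Hasse invariant nontrivial, and no rescaling changes this. Hence the pencil meets infinitely many similarity classes. The computation is the same in all dimensions. Beyond the standard facts on arithmetic lattices in Section~\ref{ss:lattices}, it needs only the Hilbert symbol over $\Q_p$ and the pole of the Dedekind zeta function.

The ingredients have precedents. Trace forms are the classical way to describe quadratic spaces with a given isometry or torus \cite{Milnor,BCM,BF}. For Salem numbers, such forms and their twists by elements of $E$ appear in work of Gross and McMullen \cite{GM,McM}. Gelander and Levit \cite[\S4.2]{GL} separate commensurability classes by Hasse invariants at places where scaling has no effect, and Lemma~\ref{lem:scaling} is a variant of a lemma of theirs. Lemma~\ref{lem:nonsquare} plays the role of \cite[Lemma 5.3]{CM} and is proved directly. What is new is the use of the pencil, which removes the need to prescribe or classify forms over $k$. No result of \cite{CM} or \cite{ERT} is used in the proofs.

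Section~\ref{s:background} collects the background. The pencil is constructed in Section~\ref{s:realizing}, and Theorem~\ref{main theorem} is proved in Section~\ref{s:infinite}.

\section{Preliminaries}\label{s:background}

\subsection{Quadratic forms and the Hasse invariant}

All quadratic forms are nondegenerate. We write $\langle a_1,\dots,a_s\rangle$ for $\sum a_ix_i^2$ and $\simeq$ for equivalence. Forms $q$ and $q'$ over a field $L$ are \emph{similar} if $q'\simeq cq$ for some $c\in L^\times$.

Let $p$ be an odd prime. The Hilbert symbol $(a,b)\in\{\pm1\}$ on $\Q_p^\times$ is symmetric and bimultiplicative, and $(a,a)=(a,-1)$. If $u,v$ are units and $\pi$ has valuation one, then
\begin{equation}\label{eq:symbols}
(u,v)=1,\qquad\text{and}\qquad (\pi,u)=-1\ \text{ when $u$ is not a square}.
\end{equation}
The \emph{Hasse invariant} $\eps(q)=\prod_{i<j}(a_i,a_j)$ of a form $q\simeq\langle a_1,\dots,a_s\rangle$ over $\Q_p$ does not depend on the diagonalization. For these facts see \cite[III.1 and IV.2]{Serre}.

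\begin{lemma}\label{lem:scaling}
If $-1$ and $\det(q)$ are squares in $\Q_p$, then $\eps(cq)=\eps(q)$ for all $c\in\Q_p^\times$.
\end{lemma}

\begin{proof}
We have $(ca_i,ca_j)=(c,-1)(c,a_ia_j)(a_i,a_j)$, and $(c,-1)=1$. The product over $i<j$ gives $\eps(cq)=(c,\det(q))^{s-1}\eps(q)=\eps(q)$.
\end{proof}

\subsection{Embeddings of number fields in $\Q_p$}

The next lemma is classical, and we recall its short proof. It relies on the fact that the zeta function $\zeta_F$ of a number field $F$ has a simple pole at $1$ \cite[VII.5.11]{Neukirch}.

\begin{lemma}\label{lem:primes}
Let $d$ be a nonsquare in a number field $F$, and let $S\subset F^\times$ be finite. Then there are an odd prime $p$ and an embedding $F\hookrightarrow\Q_p$ under which $d$ is a nonsquare and every element of $S$ is a unit.
\end{lemma}

\begin{proof}
Let $e_F(p)$ be the number of embeddings $F\hookrightarrow\Q_p$. For unramified $p$ this is the number of prime ideals of norm $p$. The Euler product therefore gives
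\[ \sum_p e_F(p)\,p^{-s}=\log\zeta_F(s)+O(1)=\log\frac1{s-1}+O(1)\qquad(s\to1^+). \]
The same estimate holds for the field $F(\sqrt d)$. For large $p$, every embedding $F\hookrightarrow\Q_p$ sends $S$ to units. If the lemma failed, then for large $p$ every such embedding would send $d$ to a square, so $e_{F(\sqrt d)}(p)=2e_F(p)$. This contradicts the two estimates.
\end{proof}

\subsection{Arithmetic lattices}\label{ss:lattices}

Let $k\subset\R$ be a totally real number field with ring of integers $\Ok$, and let $n\geq2$. A form $q$ on $k^{n+1}$ is \emph{admissible} if it has signature $(n,1)$ and becomes positive definite under every other embedding $k\hookrightarrow\R$. Either sheet of the hyperboloid $\{q=-1\}\subset\R^{n+1}$ is then a model of $\H^n$.

Let $\Gamma(q)$ be the group of matrices in $\SL_{n+1}(\Ok)$ that preserve $q$ and each sheet. It is a lattice in $\Isom(\H^n)$ by the theorem of Borel and Harish-Chandra \cite{BHC}. Commensurability of lattices is understood up to conjugation in $\Isom(\H^n)$. The lattices commensurable with some $\Gamma(q)$ are the \emph{arithmetic lattices of simplest type defined over $k$}. We use the following standard criterion of Gromov and Piatetski-Shapiro.

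\begin{proposition}\cite[\S2.6]{GPS}\label{prop:GPS}
Let $q$ and $q'$ be admissible forms on $k^{n+1}$. If $\Gamma(q)$ and $\Gamma(q')$ are commensurable, then $q$ and $q'$ are similar over $k$.
\end{proposition}

\section{Realizing a Salem number in a pencil of forms}\label{s:realizing}

From now on $\lambda$, $k$, and $n$ are as in Theorem~\ref{main theorem}. Put $\tau=\lambda+\lambda^{-1}$ and $E=\Q(\tau)$. Then $\tau>2$, and every other conjugate of $\tau$ over $\Q$ lies in the interval $(-2,2)$. In particular $E$ and $k$ are totally real. The automorphism $\lambda\mapsto\lambda^{-1}$ of $\Q(\lambda)$ fixes $E$, so $\lambda\notin E$ and $[\Q(\lambda):E]=2$. We use the following notation.
\begin{itemize}
\item $m=[E:k]$, so that $\deg_k(\lambda)=2m$, and $r=n+1-2m\geq0$.
\item $b=1$ if $m\geq2$. If $m=1$, then $b$ is a positive integer that is not a square in $k$; one exists because $k$ has only finitely many quadratic subfields.
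\item $\psi=\langle b,1,\dots,1\rangle$ has rank $r$, and is omitted if $r=0$. Since $m=1$ forces $r\geq1$, we have $\det(\psi)=b$ in all cases.
\item $V=E\times E\times k^r$, identified with $k^{n+1}$ by the $k$-basis $1,\tau,\dots,\tau^{m-1}$ of $E$.
\end{itemize}

For each integer $N>\tau$, define a quadratic form $q_N$ on $V$ by
\[ q_N(x,y,z)=\Tr_{E/k}\bigl((N-\tau)(x^2-\tau xy+y^2)\bigr)+\psi(z). \]
Define a $k$-linear map of $V$, independent of $N$, by
\[ \gamma(x,y,z)=(\tau x-y,\;x,\;z). \]

These forms are easy to diagonalize after extending scalars. Suppose that an embedding of $k$ in a field $L$ has $m$ extensions $E\hookrightarrow L$, sending $\tau$ to $t_1,\dots,t_m$. The extensions give an isomorphism $E\otimes_kL\cong L^m$, under which the trace is the sum of the coordinates. So over $L$ the form $q_N$ is the orthogonal sum of $\psi$ and the $m$ planes
\[ (N-t_j)(x_j^2-t_jx_jy_j+y_j^2), \]
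and $\gamma$ acts on the $j$th plane by $(x_j,y_j)\mapsto(t_jx_j-y_j,x_j)$. Completing squares gives
\begin{equation}\label{eq:diagonal}
q_N\simeq\psi\oplus\bigoplus_{j=1}^m\,(N-t_j)\langle1,\,4-t_j^2\rangle\qquad\text{over }L.
\end{equation}

\begin{proposition}\label{prop:realize}
For every integer $N>\tau$, the form $q_N$ is admissible, and $\gamma$ is a loxodromic element of $\Gamma(q_N)$ with translation length $\log\lambda$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:diagonal} to each embedding $k\hookrightarrow\R$. The form $\psi$ is positive definite and every $N-t_j$ is positive. The number $4-t_j^2$ is negative exactly when $t_j=\tau$. This happens for one $j$ at the identity embedding of $k$, and for no $j$ at the others. Thus $q_N$ is admissible.

The substitution $(x,y)\mapsto(\tau x-y,x)$ has determinant one and preserves $x^2-\tau xy+y^2$. As $\tau$ is an algebraic integer, its minimal polynomial over $k$ lies in $\Ok[X]$. Hence $\gamma$ lies in $\SL_{n+1}(\Ok)$ and preserves $q_N$.

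On the real plane with $t_j=\tau$, the map $\gamma$ has eigenvectors $v_\pm$ with eigenvalues $\lambda^{\pm1}$. They are isotropic because $\gamma$ preserves $q_N$, so we may scale them to have $q_N(xv_++yv_-)=-xy$. Then $u\mapsto e^uv_++e^{-u}v_-$ is a unit speed geodesic in one sheet of $\{q_N=-1\}$, and $\gamma$ acts on it by $u\mapsto u+\log\lambda$. So $\gamma$ preserves the sheets and has translation length $\log\lambda$.
\end{proof}

\section{Infinitely many commensurability classes}\label{s:infinite}

The proof takes place in one auxiliary number field $F$, defined as follows.
\begin{itemize}
\item $\tau_1=\tau,\tau_2,\dots,\tau_m$ are the conjugates of $\tau$ over $k$.
\item $E'=k(\tau_1,\dots,\tau_m)$, a subfield of $\R$ that is Galois over $k$.
\item $d_j=4-\tau_j^2$, so that $d_1<0$ and $d_j>0$ for $j\geq2$.
\item $D=b\,d_1\cdots d_m\in k^\times$, and $F=E'(\sqrt{-1},\sqrt D)$.
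\end{itemize}
By \eqref{eq:diagonal}, the determinant of every $q_N$ is $D$ times a square in $E'$. It is therefore a square in $F$.

\begin{lemma}\label{lem:nonsquare}
The number $d_1$ is not a square in $F$.
\end{lemma}

\begin{proof}
If an element $x$ of a field $L$ of characteristic zero is a square in $L(\sqrt y)$, then $x$ or $xy$ is a square in $L$. So if $d_1$ were a square in $F$, then $cd_1$ would be a square in $E'$ for some $c\in\{\pm1,\pm D\}\subset k^\times$.

If $m\geq2$, the conjugate $cd_2$ would also be a square in $E'$. But $E'$ is real, and $cd_1$ and $cd_2$ have opposite signs.

If $m=1$, then $E'=k$ and $D=bd_1$, so one of $\pm d_1,\pm b$ would be a square in $k$. But $d_1$ and $-b$ are negative, $b$ is a nonsquare by choice, and $-d_1=(\lambda-\lambda^{-1})^2$ is a nonsquare because $\lambda\notin E=k$.
\end{proof}

\begin{proposition}\label{prop:new class}
Let $\mathcal Q$ be a finite set of quadratic forms of rank $n+1$ over $k$. Then there is an integer $N>\tau$ such that $q_N$ is not similar over $k$ to any member of $\mathcal Q$.
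\end{proposition}

\begin{proof}
We may assume that the forms in $\mathcal Q$ are diagonal. Let $S\subset F^\times$ consist of their coefficients, together with $b$, all the $d_j$, and the differences $\tau_1-\tau_j$ for $j\geq2$. By Lemmas~\ref{lem:primes} and~\ref{lem:nonsquare}, we may regard $F$ as a subfield of some $\Q_p$, with $p$ odd, in which $d_1$ is a nonsquare and $S$ consists of units. By \eqref{eq:symbols},
\[ \eps(q)=1\qquad\text{for all }q\in\mathcal Q. \]

Being an algebraic integer, $\tau_1$ lies in $\Z_p$. Choose an integer $N$, larger than the real number $\tau$, with
\[ N\equiv\tau_1+p\pmod{p^2\Z_p}. \]
Then $\pi=N-\tau_1$ has valuation one, while $N-\tau_j=\pi+(\tau_1-\tau_j)$ is a unit for $j\geq2$. So \eqref{eq:diagonal} reads
\[ q_N\simeq\langle\pi,\;\pi d_1,\;u_1,\dots,u_{n-1}\rangle\qquad\text{over }\Q_p, \]
where the $u_i$ are units. Using \eqref{eq:symbols} and $\sqrt{-1}\in\Q_p$, we find
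\[ \eps(q_N)=(\pi,\pi d_1)\prod_i(\pi^2d_1,u_i)\prod_{i<j}(u_i,u_j)=(\pi,-1)(\pi,d_1)=-1. \]
Both $-1$ and $\det(q_N)$ are squares in $F\subset\Q_p$. By Lemma~\ref{lem:scaling}, $\eps(cq_N)=-1$ for every $c\in\Q_p^\times$. Hence $q_N$ is not similar to a member of $\mathcal Q$, even over $\Q_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
By Proposition~\ref{prop:realize}, each $\Gamma(q_N)$ is an arithmetic lattice of simplest type defined over $k$ that realizes $\lambda$. By Proposition~\ref{prop:new class}, the forms $q_N$ lie in infinitely many similarity classes. By Proposition~\ref{prop:GPS}, the lattices $\Gamma(q_N)$ lie in infinitely many commensurability classes.
\end{proof}

To pass from lattices to manifolds, we remove the torsion while keeping $\gamma$. This is a routine congruence argument.

\begin{corollary}\label{cor:manifolds}
Under the hypotheses of Theorem~\ref{main theorem}, there are infinitely many pairwise incommensurable arithmetic hyperbolic $n$-manifolds defined over $k$, each with a closed geodesic of length $\log\lambda$.
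\end{corollary}

\begin{proof}
It suffices to find a torsion-free subgroup of finite index in $\Gamma(q_N)$ that contains $\gamma$. A $\Z$-basis of $\Ok^{n+1}$ embeds $\Gamma(q_N)$ in $\GL_h(\Z)$, where $h=(n+1)[k:\Q]$. Let $e$ be the order of $\GL_h(\Z/3\Z)$, a multiple of $3$. By Minkowski's lemma, an integer matrix of finite order that is congruent to $I$ modulo $3$ equals $I$.

For a prime $\ell$, the order of $\gamma$ modulo $\ell^s$ is its order modulo $\ell$ times a power of $\ell$. It tends to infinity with $s$, since $\gamma$ has infinite order. So there is a power $M$ of $e$ such that the order of $\gamma$ modulo $M$ is divisible by $e^2$. The elements of $\Gamma(q_N)$ congruent to a power of $\gamma$ modulo $M$ form a subgroup of finite index containing $\gamma$.

Suppose that $g\equiv\gamma^j\pmod M$ has finite order. Since $g^e\equiv I\pmod3$, we have $g^e=I$. Thus $\gamma^{je}\equiv I\pmod M$, and so $e$ divides $j$. Then $g\equiv\gamma^j\equiv I\pmod3$, and $g=I$.
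\end{proof}

\end{document}
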